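\documentclass[12pt,a4paper,final]{iopart}

\usepackage{iopams}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bfr}{{\bf r}}
\newcommand{\bfk}{{\bf k}}
\newcommand{\bfq}{{\bf q}}
\newcommand{\bfs}{{\bf s}}
\newcommand{\bfn}{{\bf n}}
\newcommand{\bfg}{{\bf g}}
\newcommand{\bfG}{{\bf G}}
\newcommand{\bfY}{{\bf Y}}
\newcommand{\bfl}{{\bf l}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Many-Body Cohesion of a Dipolar Chain Crystal]{Many-Body Cohesion and Bounded Compressibility of a Dipolar Chain Crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a multi-layer system of perpendicular dipoles without the harmonic approximation. For bosons or fermions, at any density, dipole strength and temperature, we prove that the free energy is an increasing and strictly concave function of the inter-layer distance. Its curvature per particle is bounded away from zero uniformly in the number of particles and of layers. The normal pressure therefore has no maximum and the compressibility along the chains cannot diverge, even in the thermodynamic limit. This excludes the dissociation transition predicted for the dipolar chain crystal by You and Wang. At large distance $d$ the ground state stays bound by an energy of at least order $d^{-5}$, with an explicit coefficient. A spectroscopic test is also discussed.
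\end{abstract}

\section{Introduction}

Dipolar particles confined in a stack of two-dimensional layers repel within a layer and attract head to tail between layers. They can assemble into chains \cite{WLD,Baranov}, and at strong coupling the chains form a triangular crystal. How such composite objects come apart in a dense medium is one of the basic many-body questions for this system.

You and Wang \cite{YW} addressed it by adding the harmonic zero point energy to the classical energy of the chain crystal. They found that the pressure normal to the layers has a maximum when the inter-layer distance $d$ is comparable to the lattice constant $a$. The compressibility diverges there, and they identified this point as a second order quantum transition to layers of 2D crystal. Bilayers have been simulated classically \cite{Lu} and by quantum Monte Carlo \cite{Macia,Cinti}, and Monte Carlo studies of multi-layers are also available \cite{Guijarro}. In particular, Cinti, Wang and Boninsegni \cite{Cinti} found no structural difference at zero temperature between a crystal of dimers and two aligned crystals. To our knowledge, the predicted divergence has been neither confirmed nor excluded.

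Some exact results on fluctuation forces are closely related. Mirror images attract with a concave energy \cite{KK,Bachas}. Rahi, Kardar and Emig \cite{RKE} extended Earnshaw's theorem to classical mobile charges and to quantum bodies with linear response, and noted that it forbids repulsion from a translation invariant slab. These results give only a sign. They allow the curvature per particle to vanish as the system grows, which is exactly how a compressibility would diverge at a critical point.

In this paper we settle the question for the full quantum Hamiltonian. We first combine Earnshaw's argument with a uniform shear of the stack, and obtain an exact sum rule for the curvature of the free energy. Our main result, equation (\ref{main}), is a strictly positive lower bound on this sum rule which is independent of the system size. It assumes nothing about the phase, so it covers crystals, liquids and any critical point between them. We also obtain the lower bound (\ref{binding}) on the binding energy at large $d$.

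The paper is organized as follows. In section \ref{hamiltonian} we define the model, and in section \ref{sumrule} we derive the sum rule. In section \ref{response} we bound the binding energy. In section \ref{many-body} we prove that the compressibility is bounded, and in section \ref{harmonic} we compare with the phonon calculation. We discuss experiments in section \ref{experiment} and summarize in section \ref{summary}.

\section{System Hamiltonian and energy bounds}
\label{hamiltonian}

We consider $M\ge2$ layers, each with $N$ spinless bosons or $N$ spinless fermions of mass $m$ and dipole moment $D$. As in the final stage of \cite{YW}, there is no tunneling and no in-plane potential. Each layer is a periodic $60^\circ$ rhombus of side $L$ and area $A$, with density $n=N/A=2/(\sqrt3a^2)$. The stack is open along $\hat z$. Particle $i$ has position $\bfr_i$ in layer $h_i$, and we write $\bfr_{ij}=\bfr_i-\bfr_j$ and $h_{ij}=h_i-h_j$. With $\hbar=k_B=1$, the Hamiltonian is $H=H_0+V_\perp$, where $H_0=H_{\rm kin}+V_\|$ and
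\begin{equation}
H_{\rm kin}=\sum_i\frac{{\bf p}_i^2}{2m},\quad
V_\|=\sum_{i<j,\,h_{ij}=0}v(\bfr_{ij},0),\quad
V_\perp=\sum_{i<j,\,h_{ij}\ne0}v(\bfr_{ij},h_{ij}d).
\end{equation}
Here $v$ is the dipolar interaction $V(\bfr,z)=D^2(r^2-2z^2)/(r^2+z^2)^{5/2}$ summed over the in-plane periodic images. For $z\neq0$,
\begin{equation}
v(\bfr,z)=-\frac1A\sum_{\bfk}K_z(k)\,e^{i\bfk\cdot\bfr},\qquad K_z(k)=2\pi D^2k\,e^{-k|z|}.
\label{fourier}
\end{equation}
Thus $v$ satisfies the 3D Laplace equation and has zero in-plane average. At zero temperature the bosonic results also apply to distinguishable particles, which have the same ground state.

We denote the free energy by $F$, or by $F_M$ when the number of layers matters. The normal pressure and compressibility are defined as in \cite{YW}:
\begin{equation}
P_z=-\frac{1}{AM}\frac{\partial F}{\partial d},\qquad
\beta^z_T=-\left(d\,\frac{\partial P_z}{\partial d}\right)^{-1}.
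\end{equation}

Throughout the paper we fix $m$, $D$, $n$, an arbitrary closed interval $I\subset(0,\infty)$ of distances, and an arbitrary maximum temperature $T_0$. We take $d\in I$, $0<T\le T_0$ and $L\ge L_0$, and reach the ground state by $T\to0$. The positive constants $C$, $c$ and $L_0$ may depend on these fixed data and may change from line to line. \emph{They never depend on $M$, $N$ or $T$.} In estimates we set $a=1$.

Divide the layers into equal rhombic cells $\sigma$ with side between $1/2$ and $1$, and let $N_\sigma$ be their occupations. In \ref{appA} we show that
\begin{gather}
|V_\perp|\le\eta V_\|+\frac{C\,MN}{\eta^2d^3}\qquad(0<\eta\le1),\label{relbound}\\
F_{M+M'}\le F_M+F_{M'},\label{subadd}\\
\la H_0\ra+\Big\la\sum_\sigma N_\sigma^{5/2}\Big\ra\le C\,MN.\label{apriori}
\end{gather}
The constants in (\ref{relbound}) and (\ref{apriori}) remain bounded as $d\to\infty$ with $L\ge d$.

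\section{Shear sum rule of the multi-layer system}
\label{sumrule}

Let us translate each layer $h$ by the in-plane vector $h\bfs$. This unitary transformation leaves $H_0$ unchanged and replaces the inter-layer interaction by
\begin{equation}
V_\perp(\bfs,d)=\sum_{i<j,\,h_{ij}\ne0}v(\bfr_{ij}+h_{ij}\bfs,\,h_{ij}d).
\end{equation}
The free energy is therefore independent of $\bfs$. On the other hand, every term satisfies the Laplace equation in the three variables $(s_x,s_y,d)$. We write $\partial_\alpha$ with $\alpha=x,y,z$ for the derivatives in these variables at $\bfs=0$, and define $W_\alpha=\partial_\alpha V_\perp$. Since $V_\perp$ is bounded and smooth, second order perturbation theory gives exactly
\begin{equation}
\partial_\alpha^2F=\la\partial_\alpha^2V_\perp\ra-\chi[W_\alpha],\qquad
\chi[W]=\int_0^{1/T}d\tau\,\la\delta W(\tau)\,\delta W(0)\ra\ge0,
\end{equation}
where $\delta W=W-\la W\ra$. The left side vanishes for $\alpha=x,y$, so that
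\begin{equation}
\kappa\equiv\la(\partial_x^2+\partial_y^2)V_\perp\ra=\chi[W_x]+\chi[W_y]\ge0 .
\end{equation}
The Laplace equation gives $\la\partial_z^2V_\perp\ra=-\kappa$, and we arrive at
\begin{equation}
-\frac{\partial^2F}{\partial d^2}=\kappa+\chi[W_z]=\chi[W_x]+\chi[W_y]+\chi[W_z].
\label{rule}
\end{equation}
This is the argument of \cite{RKE}, applied to a quantum system and to a deformation of the whole stack. It shows that $F$ is concave in $d$. At fixed $L$, $V_\perp$ vanishes uniformly as $d\to\infty$, so $F_M\to MF_1$. A concave function with a finite limit is nondecreasing, and hence $P_z\le0$ for all $d$.

\section{Density response and binding energy}
\label{response}

To make (\ref{rule}) quantitative we first need to know that the layers bind with an extensive energy. We start from $M=2$. Let $\rho^{(h)}_\bfk=\sum_{h_i=h}e^{-i\bfk\cdot\bfr_i}$, and for $\bfk\ne0$ and $\omega\in2\pi T\mathbb Z$ define the exact response functions
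\begin{equation}
\chi_{hh'}(\bfk,\omega)=\frac1A\int_0^{1/T}d\tau\,e^{i\omega\tau}\la\rho^{(h)}_\bfk(\tau)\rho^{(h')}_{-\bfk}(0)\ra .
\end{equation}
With $x=K_d\chi_{12}$, equation (\ref{fourier}) gives
\begin{equation}
\frac{\partial F_2}{\partial d}=T\sum_{\bfk,\omega}k\,x(\bfk,\omega),\qquad
\kappa=T\sum_{\bfk,\omega}k^2x(\bfk,\omega).
\label{force}
\end{equation}
In \ref{appB} we use reflection positivity \cite{DLS,Bachas} to prove
\begin{equation}
x\ge0,\qquad x(1+x)\ge(K_d\chi_{11})^2.
\label{RP}
\end{equation}
The second relation is an equality in the random phase approximation.

The intra-layer response is controlled by sum rules. Its spectral representation is $\chi_{11}=(nk^2/m)\int d\mu(E)/(\omega^2+E^2)$, with a possible nonnegative elastic term at $\omega=0$. By the $f$-sum rule, $\mu$ is a probability measure. Jensen's inequality and (\ref{RP}) then give
\begin{equation}
x\ge\sqrt{\tfrac14+y^2}-\tfrac12,\qquad y=\frac{nk^2K_d(k)}{m(\omega^2+\Omega_\bfk^2)},
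\label{xbound}
\end{equation}
where $\Omega_\bfk^2=\int E^2d\mu$. The third moment sum rule yields (see \ref{appB})
\begin{equation}
\Omega_\bfk^2\le\frac{k^2}{m}\left(3e_{\rm kin}+\frac{33}{8}e_\|\right)+Ck^{5/2}+\frac{k^4}{4m^2}+\frac{\kappa}{2mN},
\label{third}
\end{equation}
with $e_{\rm kin}$ and $e_\|$ the averages of $H_{\rm kin}$ and $V_\|$ per particle.

By (\ref{apriori}), $e_{\rm kin}$, $e_\|$ and $\kappa/N$ are bounded, so $\Omega_\bfk\le C$ for $k\le1$. We keep only $1/2\le k\le1$ in (\ref{force}). The lower bound in (\ref{xbound}) decreases with $|\omega|$, so its sum $T\sum_\omega$ is at least its integral $\int_0^\infty d\omega/2\pi$. Hence $\partial F_2/\partial d\ge cN$. Integrating from $d$ to $2d$ and using (\ref{subadd}), we find
\begin{equation}
MF_1-F_M\ge\lfloor M/2\rfloor(2F_1-F_2)\ge c\,MN.
\label{extensive}
\end{equation}
For bosons the factor $\lfloor M/2\rfloor$ can be replaced by $M-1$ (see \ref{appB}).

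The same formulas give an explicit result at large distance. We take $T\to0$, then $L\to\infty$, and then $d\to\infty$. Let $e_1$ be the ground state energy per particle of one layer, and define
\begin{equation}
c_s^2=\frac{33e_1}{8m},\qquad \gamma=\frac{3\pi}{16}\frac{n^2D^4}{m^2c_s^3}.
\label{gamma}
\end{equation}
Equation (\ref{subadd}), together with (\ref{relbound}) at $\eta=1/d$, gives $e_{\rm kin}+e_\|\le e_1+O(1/d)$.

Suppose first that $\kappa\ge N/d'^3$ for every $d'\in[d,d+1]$. Then (\ref{rule}) gives $\partial F_2/\partial d\ge N/(d+1)^3$, which is larger than the bound we are about to derive. Otherwise we choose a $d'$ in this interval with $\kappa<N/d'^3$. By concavity it is enough to bound the force at $d'$. For $k$ of order $1/d$ we then have $\Omega_\bfk^2\le c_s^2k^2(1+o(1))$, and the right side of (\ref{xbound}) is $y^2(1+o(1))$. All terms in (\ref{force}) are nonnegative, so Fatou's lemma gives
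\begin{equation}
\frac1A\frac{\partial F_2}{\partial d}\ge(1-o(1))\int\frac{d^2k}{(2\pi)^2}\,\frac{n^2k^2K_d(k)^2}{4m^2c_s^3}=\frac{5\gamma-o(1)}{d^6}.
\end{equation}
Integration over the distance leads to
\begin{equation}
\frac{MF_1-F_M}{A}\ge\frac{\gamma-o(1)}{d^5}\times
\begin{cases}M-1&\text{for bosons},\\ \lfloor M/2\rfloor&\text{for fermions}.\end{cases}
\label{binding}
\end{equation}
One more power of $k$ in the integral gives $\kappa/A\ge(15\gamma-o(1))d^{-7}$, and therefore $|\beta^z_T|\le(2+o(1))d^6/(15\gamma)$ for the bilayer.

\section{Absence of a divergent compressibility}
\label{many-body}

We can now state the main result. \emph{There are constants $c_0>0$ and $L_0$ such that, for bosons or fermions, all $M\ge2$, all $L\ge L_0$, all $0<T\le T_0$ and all $d\in I$,}
\begin{equation}
-\frac{1}{MN}\frac{\partial^2F}{\partial d^2}\ge c_0,\qquad\text{and hence}\qquad
-\frac{1}{c_0nd}\le\beta^z_T<0 .
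\label{main}
\end{equation}
By (\ref{rule}) it is enough to show that one of the three susceptibilities is extensive. We do this in three steps, with the estimates given in \ref{appC}.

First, the layers cannot avoid each other. To measure the crowding around particle $i$, we define
\begin{equation}
w_{ij}=\sum_{\bfl}\frac{1}{(1+|\bfr_{ij}+\bfl|^2+h_{ij}^2)^2},\qquad \nu_i=1+\sum_jw_{ij},
\label{weights}
\end{equation}
where $\bfl$ runs over the periods of the box. We show that on average at least $cMN$ pairs $(i,j)$ in different layers lie within a fixed distance and have $\nu_i$ below a fixed value. For a few layers this follows from the binding energy (\ref{extensive}), and for many layers from counting.

Second, the gradients $\bfg_i^\alpha=\nabla_iW_\alpha$ cannot all be small. They change at a nonzero rate when a nearby particle in another layer moves. Holding them near zero would localize that particle, which costs kinetic energy. This uncertainty argument gives, for at least one $\alpha$,
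\begin{equation}
G_\alpha\equiv\Big\la\sum_i\frac{|\bfg^\alpha_i|^2}{\nu_i^2}\Big\ra\ge c\,MN.
\label{Gbound}
\end{equation}

Third, we displace every particle by $t\bfY_i$, with $\bfY_i=\bfg_i^\alpha/\nu_i^2$. This defines a unitary transformation of the Gibbs state, which preserves its entropy and changes $\la W_\alpha\ra$ by $tG_\alpha+O(t^2)$. The energy changes by $Qt^2/2+o(t^2)$, with no linear term because the Gibbs state minimizes the free energy. The factor $\nu_i^{-2}$ switches the displacement off in crowded regions, and we show that it ensures
\begin{equation}
Q\le C\,MN.
\label{Qbound}
\end{equation}
We use the displaced state as a trial state for $H-\epsilon W_\alpha$, with $t=\lambda\epsilon$. The terms of order $\epsilon^2$ in the variational principle give $\chi[W_\alpha]\ge2\lambda G_\alpha-\lambda^2Q$, a form of Bogoliubov's inequality. Inserting (\ref{Qbound}) and optimizing $\lambda$, we obtain $\chi[W_\alpha]\ge G_\alpha^2/(CMN)\ge c_0MN$. This proves (\ref{main}).

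Equation (\ref{main}) says that $F/(MN)+c_0d^2/2$ is concave on $I$. This property survives the limits $T\to0$, $L\to\infty$ and $M\to\infty$, taken in any order and along any convergent subsequence. In all of them, with one-sided derivatives where necessary,
\begin{equation}
P_z(d_2)-P_z(d_1)\ge c_0n\,(d_2-d_1)\qquad(d_1<d_2\text{ in }I).
\label{slope}
\end{equation}
Since $I$ is arbitrary, the pressure is negative and strictly increasing at every distance. It has neither a maximum nor a point of zero slope. The phase boundary of \cite{YW}, which is defined by the divergence of $\beta_T^z$, therefore does not exist for ten layers or for any other number. The negative sign of $\beta^z_T$ means that the spacing must be held by the optical lattice.

Equation (\ref{slope}) does not forbid melting, or the transition between paired and independent superfluids \cite{Macia,Cinti}. It restricts how they can appear. At a first order transition $P_z$ can only jump upward, and at a continuous one $\beta^z_T$ stays bounded.

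\section{Comparison with the harmonic approximation}
\label{harmonic}

We now examine the phonon theory at large $d$ and fixed $M$. Let $\bfG$ denote the reciprocal vectors of the triangular lattice. Poisson summation gives the force constants between two layers at distance $hd$,
\begin{equation}
\Gamma_h(\bfq)=n\sum_\bfG K_{hd}(|\bfq+\bfG|)\,(\bfq+\bfG)(\bfq+\bfG)^{T}.
\end{equation}
Each pair of layers adds $\Gamma_h(0)/m$ to its two diagonal blocks of the dynamical matrix, and $-\Gamma_h(\bfq)/m$ to its off-diagonal blocks. For $\bfq$ in the first Brillouin zone the terms with $\bfG\ne0$ are exponentially small in $d$. So is the classical inter-layer energy, which is $-n\sum_\bfG K_{hd}(G)$ per particle for each pair of layers.

The remaining term acts at $q\sim1/d$. It shifts the squared longitudinal frequencies from $c_L^2q^2$ to $c_L^2q^2-nq^2\zeta/m$. Here $\zeta$ runs over the eigenvalues of the $M\times M$ matrix with entries $K_{(h-h')d}(q)$ and zero diagonal. The sound velocity $c_L$ is given by (\ref{gamma}) with $e_1$ replaced by the classical lattice energy $e_{\rm cl}$ \cite{Golden}. We expand the frequencies to second order and use $\sum\zeta=0$ and $\sum\zeta^2=2\sum_h(M-h)K_{hd}^2$. The change of zero point energy is
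\begin{equation}
\frac{\Delta E}{A}\simeq-\frac{n^2}{16m^2c_L^3}\int\frac{d^2q}{(2\pi)^2}\,q\sum\zeta^2
=-\frac{3\pi n^2D^4}{16m^2c_L^3d^5}\sum_{h=1}^{M-1}\frac{M-h}{h^5}.
\label{casimir}
\end{equation}
This is the dipolar counterpart of the plasmon attraction between Wigner crystals \cite{Lau}. The same power of $d$ appears in the zero point energy of counterflowing dipolar layers \cite{Akaturk}.

At strong coupling, a trial state localized on the lattice sites gives $e_1\le e_{\rm cl}(1+o(1))$. The exact bound (\ref{binding}) then reproduces the coefficient in (\ref{casimir}) for $M=2$. For bosons it comes within $4\%$ for every $M$, because $\sum_{h\ge1}h^{-5}<1.04$. We have not proved a matching upper bound for the full Hamiltonian.

Equation (\ref{casimir}) differs from the behaviour ${\rm const}+d^{-5/2}$ quoted in \cite{YW} for large $d/a$. That power describes the vibrations of an isolated chain. For $d\gg a$ the restoring force from a particle's own chain is cancelled by the other chains, since $v$ has zero average.

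The quadratic expansion can also fail at $d\sim a$. Averaging $V_\perp$ over aligned, uncoupled harmonic layers multiplies each term of the classical energy by the Debye--Waller factor $\exp(-G^2\la u^2\ra/2)$, where $u$ is the displacement of a particle. The quadratic Hamiltonian keeps only $1-G^2\la u^2\ra/2$. For the shortest vectors, $G=4\pi/(\sqrt3a)$, this becomes negative once $\la u^2\ra^{1/2}>0.195\,a$. Attraction is then turned into repulsion although the displacement is still small. This is a likely origin of the reported pressure maximum, but we have not repeated the numerical calculation of \cite{YW}, and our proof does not depend on this explanation.

\section{Experimental implications}
\label{experiment}

The constant $c_0$ is not optimized, but the sum rule gives a bound in terms of a measurable frequency. Suppose an oscillating field gradient applies to layer $h$ an in-plane force proportional to $h-(M+1)/2$. The first moment of the response is proportional to $NM(M^2-1)/(12m)$, and the third to $\kappa/(2m^2)$. Their ratio $\bar\omega^2$ is the mean square frequency of the shear spectrum, including any weight at zero frequency. Equation (\ref{rule}) then gives
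\begin{equation}
\bar\omega^2=\frac{6\kappa}{mNM(M^2-1)},\qquad
|\beta_T^z|\le\frac{6}{nmd\,(M^2-1)\,\bar\omega^2}.
\end{equation}
Any observed absorption at a nonzero frequency thus places an upper limit on the compressibility.

Our results hold for all dipole strengths, including the values for polar molecules considered in \cite{YW}. They require that each layer can be translated freely. They apply to the homogeneous system at the end of the assembly process, and not to the earlier stages where the in-plane lattice is still present.

\section{Summary}
\label{summary}

In summary, we have proved that the free energy of a dipolar multi-layer system is strictly concave in the inter-layer distance, uniformly in the number of particles and layers. The compressibility along the chains is therefore finite in every phase and at every phase boundary, and the predicted dissociation transition with a divergent compressibility does not occur. Quantum fluctuations instead bind the layers at large distance, by an energy that decays no faster than $d^{-5}$.

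\appendix

\section{Energy bounds}
\label{appA}

Consider a cell of side $\ell$ with $N_\sigma\ge2$ particles, and let $\delta_i$ be the distance from particle $i$ to its nearest neighbour in the cell. The discs of radius $\delta_i/2$ are disjoint, so $\sum\delta_i^2\le C\ell^2$. Jensen's inequality gives $\sum\delta_i^{-3}\ge cN_\sigma^{5/2}/\ell^3$. Therefore
\begin{equation}
\sum_\sigma N_\sigma^2\le\sum_\sigma N_\sigma^{5/2}\le MN+C\ell^3V_\|.
\label{count}
\end{equation}

In the Fourier form of $V_\perp$ we use $2|\rho^{(h)}\rho^{(h')}|\le|\rho^{(h)}|^2+|\rho^{(h')}|^2$ and
\begin{equation}
\sum_{h\ge1}K_{hd}(k)=\frac{2\pi D^2k}{e^{kd}-1}\le\frac{2\pi D^2}{d}e^{-kd/2}.
\end{equation}
Transforming back to real space, we find for cells of side $\ell\le d$
\begin{equation}
|V_\perp|\le\frac{D^2}{2}\sum_{i,j:\,h_{ij}=0}\sum_\bfl\frac{1}{(|\bfr_{ij}+\bfl|^2+d^2/4)^{3/2}}
\le\frac{C}{\ell^2d}\sum_\sigma N_\sigma^2 ,
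\end{equation}
where $i=j$ is included. The last step uses $2N_\sigma N_{\sigma'}\le N_\sigma^2+N_{\sigma'}^2$. Choosing $\ell$ to be a small multiple of $\eta d$ in (\ref{count}) proves (\ref{relbound}).

The Gibbs state of a stack has uniform density in each layer. In the product of two such states the interaction between the stacks averages to zero, and the variational principle gives (\ref{subadd}). Localizing the particles in well separated discs gives $F_1\le CN$, so $F_M\le CMN$. With $S$ the entropy, (\ref{relbound}) at $\eta=1/2$ gives
\begin{equation}
F_M\ge\tfrac14\la H_0\ra+\left(\tfrac14\la H_{\rm kin}\ra-TS\right)-CMN.
\end{equation}
The bracket is at least the free energy of $M$ ideal gases of mass $4m$, which exceeds $-CMN$ for either statistics. Hence $\la H_0\ra\le CMN$, and (\ref{count}) completes the proof of (\ref{apriori}).

\section{Inequalities for the binding energy}
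\label{appB}

To prove (\ref{RP}), let $e_b(\bfr)$ be the normalized sine and cosine modes of the box, and let $\rho_b=\sum_ie_b(\bfr_i)$ in one layer. Then $V_\perp=-\sum_bK_d(k_b)\rho_b^{(1)}\rho_b^{(2)}$. We first keep only the modes below a momentum cutoff. Let $f_l(\tau)$ be the normalized real Fourier modes on $[0,1/T]$, and for $\mu=(b,l)$ put
\begin{equation}
\xi_\mu=\sqrt{K_d(k_b)}\int_0^{1/T}d\tau\,f_l(\tau)\rho_b(\tau).
\end{equation}
Let ${\cal L}$ be the time ordered Gibbs average in an isolated layer. It is real on products of the $\xi_\mu$ for either statistics, because the Hamiltonian and the $\rho_b$ are real in the position representation. The Dyson series converges absolutely since the $\rho_b$ are bounded. Parseval's identity, applied at each order, gives
\begin{equation}
z\equiv\frac{{\cal Z}_2}{{\cal Z}_1^2}=\sum_\bfn\frac{{\cal L}(\xi^\bfn)^2}{\bfn!},
\end{equation}
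where ${\cal Z}_M$ is the partition function, $\xi^\bfn=\prod_\mu\xi_\mu^{n_\mu}$ and $\bfn!=\prod_\mu n_\mu!$. The numbers $\psi_\bfn={\cal L}(\xi^\bfn)/\sqrt{z\,\bfn!}$ thus satisfy $\sum\psi_\bfn^2=1$.

By translation, inversion and layer exchange symmetry, the time ordered bilayer average of $\xi_\mu^{(h)}\xi_\mu^{(h')}$ equals $K_d\chi_{hh'}$ at the momentum and frequency of $\mu$. Inserting these factors in the same expansion gives
\begin{equation}
x=\sum_\bfn n_\mu\psi_\bfn^2,\qquad
K_d\chi_{11}=\sum_\bfn\sqrt{(n_\mu+1)(n_\mu+2)}\,\psi_\bfn\,\psi_{\bfn+2_\mu},
\end{equation}
where $\bfn+2_\mu$ has $n_\mu$ raised by two. The Cauchy--Schwarz inequality bounds the second sum by $\sqrt{(1+x)x}$. The cutoff can be removed because (\ref{fourier}) converges uniformly, and (\ref{RP}) follows.

The standard third moment sum rule \cite{Puff,Golden}, for the density of layer 1, reads
\begin{align}
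\Omega_\bfk^2={}&\frac{k^4}{4m^2}+\frac{3}{m^2N}\sum_{i\in1}\la(\bfk\cdot{\bf p}_i)^2\ra
+\frac{1}{mN}\sum_{i\in1,\,j\in2}\la(\hat\bfk\cdot\nabla)^2v(\bfr_{ij},d)\ra\nonumber\\
&+\frac{1}{mN}\sum_{i\ne j\in1}\la(1-\cos\bfk\cdot\bfr_{ij})(\hat\bfk\cdot\nabla)^2v(\bfr_{ij},0)\ra .
\end{align}
The Gibbs state has the sixfold symmetry of the box. The second and third terms are therefore $3k^2e_{\rm kin}/m$ and $\kappa/(2mN)$. In the last term each image contributes $(1-\cos u)D^2(15\cos^2\theta-3)/r^5$, with $u=kr\cos\theta$. We use $0\le u^2/2-(1-\cos u)\le|u|^{5/2}$. Sixfold symmetry replaces $\cos^2\theta$ by $1/2$ and $\cos^4\theta$ by $3/8$, so the $u^2/2$ part gives $33k^2e_\|/(8m)$. The remainder is at most $Ck^{5/2}\la\sum r^{-5/2}\ra/N$. This is bounded by $Ck^{5/2}$, using $V_\|$ for $r\le1$ and the cell occupations for $r>1$. This proves (\ref{third}).

Finally we obtain the factor $M-1$ for bosons, adapting the entropy proof \cite{KR} of the Blakley--Roy inequality. The world lines $\Xi$ of an isolated layer have a probability measure $p$, and
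\begin{equation}
\frac{{\cal Z}_M}{{\cal Z}_1^M}=\int\prod_hdp(\Xi_h)\,\exp\sum_{h<h'}U_{h'-h}(\Xi_h,\Xi_{h'}).
\end{equation}
Here $U_h(\Xi,\Xi')=\sum_\mu\xi_\mu(\Xi)\xi_\mu(\Xi')$, with $K_{hd}$ in place of $K_d$. Each $U_h$ is a positive semidefinite kernel, and so is $e^{U_1}$.

As a trial measure we take the stationary Markov chain whose neighbouring layers have the bilayer distribution $p_2=e^{U_1}p\otimes p/z$, with marginal $p_1$. Its transition operator ${\cal P}$ is positive semidefinite on $L^2(p_1)$. Hence $\la U_h\ra=\sum_\mu(\xi_\mu,{\cal P}^h\xi_\mu)\ge0$. Its entropy relative to $p^{\otimes M}$ is
\begin{equation}
(M-1)S(p_2|p\otimes p)-(M-2)S(p_1|p)\le(M-1)(\la U_1\ra-\ln z).
\end{equation}
The variational principle now gives $\ln({\cal Z}_M/{\cal Z}_1^M)\ge(M-1)\ln z$, as required.

\section{Size-independent estimates}
\label{appC}

The weight (\ref{weights}) is summable over the cells of the stack, uniformly in $M$, and $\nu_i\ge cN_\sigma$ when $i$ is in cell $\sigma$. Consequently
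\begin{equation}
\sum_j\frac{w_{ij}}{\nu_i}\le1,\qquad\sum_i\frac{w_{ij}}{\nu_i}\le C,\qquad
\Big\la\sum_i\nu_i^{3/2}\Big\ra\le CMN.
\label{wsums}
\end{equation}
For the last bound, the H\"older and Young inequalities give $\sum_i\nu_i^{3/2}\le C\sum_\sigma N_\sigma^{5/2}$, and we then use (\ref{apriori}). Any in-plane derivative of $w_{ij}$ is bounded by $Cw_{ij}$. For $h_{ij}\ne0$, so is $|h_{ij}|$ times any derivative of $v(\bfr_{ij},h_{ij}d)$ of order two or higher.

\subsection{Number of close pairs}

We first show that on average at least $cMN$ pairs in different layers lie within some fixed distance $R$.

For $M\ge M_0$, form $\lfloor M/M_0\rfloor$ blocks of $M_0$ consecutive layers, and group the cells of each block into vertical columns. A block has $M_0N$ particles and at most $CN$ columns, so the squared column occupations add up to at least $cM_0^2N$. The total over blocks is at least $cM_0MN/2$. The terms with both particles in one layer contribute at most $\sum_\sigma N_\sigma^2$, whose mean is at most $CMN$. Fixing $M_0$ large enough proves the claim in this case.

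For $M<M_0$, the variational principle for $H_0$ and (\ref{extensive}) give $-\la V_\perp\ra\ge MF_1-F_M\ge cMN$. Pairs and images at in-plane distance larger than $R'$ contribute at most $(CM_0/R')\sum_\sigma N_\sigma^2$ to $|V_\perp|$. For a large fixed $R'$ its mean is below $cMN/2$. Each remaining pair contributes at most $2D^2/d^3$ when $L>2R'$, and the claim follows again.

The number of close pairs with $\nu_i>\Lambda$ is at most $C\sum_{\nu_i>\Lambda}\nu_i\le C\Lambda^{-1/2}\sum_i\nu_i^{3/2}$. By (\ref{wsums}), for a large fixed $\Lambda$ there remain on average at least $cMN$ close pairs with $\nu_i\le\Lambda$.

\subsection{Proof of (\ref{Gbound})}

Explicitly,
\begin{equation}
\bfg_i^\alpha=\sum_{j:\,h_{ij}\ne0}h_{ij}\,(\nabla\partial_\alpha v)(\bfr_{ij},h_{ij}d),
\label{gdef}
\end{equation}
where $\partial_\alpha$ now acts on the three arguments of $v$, and $\nabla$ is the in-plane gradient. For $h_{ij}\ne0$, the tensor $t_{ij}^\alpha=\nabla_j\bfg_i^\alpha=-h_{ij}\nabla\nabla\partial_\alpha v$ depends only on this pair.

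The three tensors $\nabla\nabla\partial_\alpha V$ never vanish together. If they did, the Laplace equation would give $\partial_z^2\partial_\alpha V=0$, so all third derivatives would vanish. By Euler's relation for homogeneous functions, the second and first derivatives and $V$ itself would vanish too. But $V=0$ only on the cone $r^2=2z^2$, where $\partial_rV\ne0$. By compactness, $\sum_\alpha|t^\alpha_{ij}|^2\ge c$ for close pairs once $L_0$ is large enough for the images to be negligible. Thus, for at least one $\alpha$,
\begin{equation}
J\equiv\sum_{i,j:\,h_{ij}\ne0}\la\nu_i^{-2}|t^\alpha_{ij}|^2\ra\ge cMN.
\end{equation}

Let $\varrho$ be the probability density of all positions in the Gibbs state. Writing it as a mixture of the $|\psi|^2$ of eigenstates, the Cauchy--Schwarz inequality gives $\sum_j\int|\nabla_j\varrho|^2/\varrho\le8m\la H_{\rm kin}\ra$. We replace one factor $t^\alpha_{ij}$ in $J$ by $\nabla_j\bfg^\alpha_i$ and integrate by parts in $\bfr_j$:
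\begin{align}
J&\le C\sum_{i,j}\int|\bfg_i^\alpha|\,\frac{w_{ij}}{\nu_i^2}\,(\varrho+|\nabla_j\varrho|)\nonumber\\
&\le C\Bigg[\sum_{i,j}\int\frac{w_{ij}}{\nu_i^3}|\bfg_i^\alpha|^2\varrho\Bigg]^{1/2}
\Bigg[\sum_{i,j}\int\frac{w_{ij}}{\nu_i}\Big(\varrho+\frac{|\nabla_j\varrho|^2}{\varrho}\Big)\Bigg]^{1/2}.
\end{align}
By (\ref{wsums}) and (\ref{apriori}), the first bracket is at most $G_\alpha$ and the second at most $CMN$. This proves (\ref{Gbound}).

\subsection{Proof of (\ref{Qbound})}

Let $X$ denote all positions. Equations (\ref{weights}) and (\ref{gdef}) define smooth fields $\nu$ and $\bfg^\alpha$ at every point $\bfr$ of every layer, and $\bfY_i$ is the value of $\bfg^\alpha/\nu^2$ at $\bfr_i$. Both fields and their $\bfr$ derivatives are bounded by $C\nu$, and $\nu\ge1$. Hence $|\bfY_i|\le C$, and $|\bfY_i-\bfY_j|\le C|\bfr_{ij}+\bfl|$ for every image of a pair in the same layer.

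Both fields are sums of one-particle terms, and differentiating in the source position $\bfr_j$ leaves only a term bounded by $Cw_{ij}$. With $b_{ij}=\delta_{ij}+w_{ij}/\nu_i$, the product rule gives
\begin{equation}
|\nabla_j\bfY_i|\le Cb_{ij},\qquad|\nabla_j\nabla_l\bfY_i|\le C(b_{ij}b_{il}+\delta_{jl}b_{ij}).
\end{equation}
The row and column sums of $b_{ij}$ are bounded by (\ref{wsums}). The Jacobian matrix ${\cal J}=\partial Y/\partial X$ therefore has operator norm at most $C$. In addition, $\sum_{i,l}|\nabla_j\nabla_l\bfY_i|\le C$ for each $j$.

For small $t$, the map $X\to X+tY(X)$ is a diffeomorphism that commutes with permutations within each layer. It defines a unitary transformation for either statistics by
\begin{equation}
\psi_t(X+tY(X))=\psi(X)\,\det(1+t{\cal J})^{-1/2}.
\end{equation}
The kinetic energy of $\psi_t$ is
\begin{equation}
\frac{1}{2m}\int dX\,\big|(1+t{\cal J}^{T})^{-1}(\nabla\psi-\phi_t\psi)\big|^2,\qquad
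(\phi_t)_j=\frac t2\,{\rm Tr}\big[(1+t{\cal J})^{-1}\nabla_j{\cal J}\big].
\end{equation}
For any matrix $B$ we have $|{\rm Tr}(B\nabla_j{\cal J})|\le C\|B\|\sum_{i,l}|\nabla_j\nabla_l\bfY_i|\le C\|B\|$. Each component of $\phi_t$ is thus bounded, together with its first two $t$ derivatives. The second $t$ derivative of the mean kinetic energy is then at most $C(\la H_{\rm kin}\ra+MN)$.

The second $t$ derivative of the potential energy is the sum of $[(\bfY_i-\bfY_j)\cdot\nabla]^2V$ over pairs and images. Within a layer, $|\nabla\nabla V|\le C/r^5$ and the bound on $\bfY_i-\bfY_j$ give at most $CV_\|$. Between layers the sum is at most $C\sum_i\nu_i$. By (\ref{apriori}) and (\ref{wsums}), all three contributions have mean at most $CMN$, which proves (\ref{Qbound}).

\end{document}
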